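\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\eS}{{\mathbf S}}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
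\numberwithin{equation}{section}

\begin{document}

\title[Relaxed commutant lifting under the weakest hypothesis]
{Relaxed commutant lifting: a proper parameterization under the weakest hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxed commutant lifting theorem assumes $R^*R\leq Q^*Q$, and the known Schur class description of its solutions need not be one to one. We determine exactly for which pairs $R,Q$ the theorem is true; the class is strictly larger. For every pair in this class and all data, the solutions are put in one to one correspondence with sequences of freely chosen contractions. The Redheffer type formula is extended to all pairs for which the theorem also holds after ampliation. Examples show that in general no Redheffer formula is one to one, and that for arbitrary $R,Q$ no such formula exists at all.
\end{abstract}

\maketitle

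\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the description, due to Frazho, ter Horst and Kaashoek \cite{FtHK1}, of all solutions in the relaxed commutant lifting theorem of \cite{FFK}. That lifting theorem contains the theorems of Sz.-Nagy and Foias \cite{SNF}, of Treil and Volberg \cite{TV}, and of Biswas, Foias and Frazho \cite{BFF}.

We begin with the problem. Let $R$ and $Q$ be operators from $\sH_0$ to $\sH$; no inequality between them is assumed. A \emph{data set} over $\{R,Q\}$ is a pair $\{A,T'\}$ of contractions, $A$ from $\sH$ to a Hilbert space $\sH'$ and $T'$ on $\sH'$, with $T'AR=AQ$. Let $V$ be the Sz.-Nagy-Sch\"affer isometric lifting of $T'$, that is,
\[
V(x\oplus f)=T'x\oplus(D_{T'}x+\la f),\qquad x\oplus f\in\sH'\oplus H^2(\sD_{T'}).
\]
A \emph{contractive interpolant} is a contraction $B$ from $\sH$ to $\sH'\oplus H^2(\sD_{T'})$ with $\Pi_{\sH'}B=A$ and $VBR=BQ$. Equivalently,
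\begin{equation}\label{B}
Bh=\bmat{Ah\\ \Theta(\cdot)h},\qquad \Theta(\la)=\sum_{n\geq0}\la^n\Theta_n,
\end{equation}
where $\sum_n\Theta_n^*\Theta_n\leq D_A^2$ and
\begin{equation}\label{eq}
\Theta(\la)(Q-\la R)=D_{T'}AR,\qquad \la\in\BD.
\end{equation}
We say that $\{R,Q\}$ has the \emph{lifting property} if every data set over it has a contractive interpolant. It has the \emph{complete lifting property} if each ampliation $\{R\otimes I_n,Q\otimes I_n\}$, $n\geq1$, has the lifting property.

By \cite{FFK}, the inequality $R^*R\leq Q^*Q$ implies the lifting property. Under this inequality, Theorem 0.1 of \cite{FtHK1} produces all contractive interpolants from Schur class functions by a Redheffer type formula. Different functions may produce the same interpolant. Our first theorem removes this ambiguity, and replaces the inequality by a necessary and sufficient condition.

The parameters are introduced recursively. Put
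\[
\sF_0=\overline{D_AQ\sH_0},\quad \sG_0=\sD_A\ominus\sF_0,\quad
M_0=\Pi_{\sF_0}D_A,\quad N_0=\Pi_{\sG_0}D_A,
\]
and $\Theta_{-1}=D_{T'}A$. Suppose $M_n:\sH\to\sF_n$, $N_n:\sH\to\sG_n$ and $\Theta_{n-1}$ have been defined. Let $\gamma_n:\sF_n\to\sD_{T'}$ be the contraction with
\begin{equation}\label{gamma}
\gamma_nM_nQ=\Theta_{n-1}R.
\end{equation}
There is at most one; if there is none, we say that the recursion \emph{breaks down}. Choose any contraction $X_n:\sG_n\to\sD_{\gamma_n^*}$, put $\sF_{n+1}=\sD_{\gamma_n}$ and $\sG_{n+1}=\sD_{X_n}$, and define
\begin{equation}\label{rec}
\bmat{\Theta_n\\ M_{n+1}}=\bmat{\gamma_n&D_{\gamma_n^*}\\ D_{\gamma_n}&-\gamma_n^*}\bmat{M_n\\ X_nN_n},
\qquad N_{n+1}=D_{X_n}N_n.
\end{equation}
An infinite sequence $X_0,X_1,\ldots$ obtained in this way is called a \emph{choice sequence}.

\begin{theorem}\label{T1}
For arbitrary $R,Q$ and any data set, \eqref{B} and \eqref{rec} define a one to one map from the choice sequences onto the contractive interpolants. For each $n$, the tuples $(X_0,\ldots,X_n)$ and $(\Theta_0,\ldots,\Theta_n)$ determine each other. Moreover, the following are equivalent:
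\begin{itemize}
\item[(i)] $\{R,Q\}$ has the lifting property;
\item[(ii)] $\|ARh\|\leq\|Qh\|$ for all $h\in\sH_0$, whenever $A$ is a contraction defined on $\sH$ such that $\|AQu\|\leq\|ARu\|$ for all $u\in\sH_0$;
\item[(iii)] the recursion never breaks down, whatever the data set and the choices.
\end{itemize}
\end{theorem}

Condition (ii) is immediate when $R^*R\leq Q^*Q$. So every relaxed commutant lifting problem has a proper (that is, one to one) parameterization with free parameters. The space $\sD_{\gamma_n^*}$ may depend on the earlier choices, but it does not as long as these are strict contractions (Proposition \ref{strict}).

The second theorem expresses (ii) without reference to $A$. Let $\sN$ be a subspace of $\sH_0$, and let $\ep\geq0$. An \emph{$\ep$-certificate on $\sN$} consists of Hilbert spaces $\sE,\sX$, operators $K:\sN\to\sE\otimes\sH$ and $L:\sN\to\sX\otimes\sH_0$, and a contraction $C:\sE\oplus\sX\to\BC\oplus\sX$, such that for all $h\in\sN$
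\begin{gather}
\bmat{Rh\\ (I_\sX\otimes R)Lh}=(C\otimes I_\sH)\bmat{Kh\\ (I_\sX\otimes Q)Lh},\label{cert}\\
\|Kh\|^2\leq\|Qh\|^2+\ep\|h\|^2.\label{certnorm}
\end{gather}
If $R^*R\leq Q^*Q$, then $\sE=\BC$, $\sX=\{0\}$, $C=1$, $K=R$ is a $0$-certificate on $\sH_0$.

\begin{theorem}\label{T2}
The pair $\{R,Q\}$ has the lifting property if and only if each one dimensional subspace of $\sH_0$ carries an $\ep$-certificate for each $\ep>0$. It has the complete lifting property if and only if the same holds for each finite dimensional subspace.
\end{theorem}

For the complete lifting property there is also a closed formula. Let $b\in\eS(\sE,\BC)$ with $b(0)=0$. Write $\sK_b$ for the de Branges-Rovnyak space with kernel $(1-b(z)b(w)^*)/(1-z\bar w)$, and $g(\la):\sK_b\to\BC$ for evaluation at $\la$. Let $\eS_b(\sU,\sY)$ be the set of analytic functions $F$ on $\BD$, with values operators from $\sU$ to $\sY$, for which
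\[
\frac{I-F(z)F(w)^*}{1-b(z)b(w)^*}
\]
is a positive kernel. When $b(\la)=\la$, this is the Schur class and $\sK_b=\BC$.

\begin{theorem}\label{T3}
Let $\{R,Q\}$ have the complete lifting property. Then there are $b\in\eS(\sE,\BC)$ with $b(0)=0$ and $K:\sH_0\to\sE\otimes\sH$, depending only on $R$ and $Q$, with the following property. For each data set there is an operator $P:\sH_0\to\sK_b\otimes\sD_{T'}$ such that
\begin{equation}\label{omega}
\oo D_AQh=\bmat{Ph\\ (I_\sE\otimes D_A)Kh},\qquad h\in\sH_0,
\end{equation}
defines a contraction $\oo$ on $\sF_0$, and the contractive interpolants are exactly the operators \eqref{B} with
\begin{equation}\label{red}
\Theta(\la)=(g(\la)\otimes I)F_1(\la)\big(I-(b(\la)\otimes I)F_2(\la)\big)^{-1}D_A.
\end{equation}
Here $F=\left[\begin{smallmatrix}F_1\\F_2\end{smallmatrix}\right]$ is any function in $\eS_b(\sD_A,(\sK_b\otimes\sD_{T'})\oplus(\sE\otimes\sD_A))$ with $F(\la)|\sF_0=\oo$ for all $\la\in\BD$.
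\end{theorem}

The constant function $\oo\Pi_{\sF_0}$ is always an allowed parameter. Hence a description of this kind holds for all ampliations of $\{R,Q\}$ if and only if the pair has the complete lifting property. In general $b$, $K$ and $P$ are obtained as limits. If there is a $0$-certificate on $\sH_0$, they are explicit (Lemma \ref{transfer}). For $R^*R\leq Q^*Q$ one finds $b(\la)=\la$, $K=R$ and $P=D_{T'}AR$. Then Theorem \ref{T3} reduces to Theorem 0.1 of \cite{FtHK1}, in the form given to it in \cite{FtHK2,FtHK3}.

The ideal result would be a single linear fractional formula which is one to one and needs no assumption on $R$ and $Q$. This fails on both counts. By a \emph{Redheffer map} we mean, slightly more generally than in \cite{tH2}, a map
\begin{equation}\label{redmap}
Z\mapsto\Psi_{22}+\Psi_{21}Z(I-\Psi_{11}Z)^{-1}\Psi_{12},\qquad Z\in\eS(\sU,\sW),
\end{equation}
with coefficients analytic on $\BD$, where $\Psi_{11}\in\eS(\sW,\sU)$ and $\Psi_{11}(0)=0$.

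\begin{theorem}\label{T4}
\textup{(a)} Neither of the implications
\[
R^*R\leq Q^*Q\ \Longrightarrow\ \text{complete lifting property}\ \Longrightarrow\ \text{lifting property}
\]
can be reversed, even for $3\times2$ matrices. With only the lifting property, \eqref{red} can fail for every $b$ and every contraction $\oo$.

\textup{(b)} There is a data set with $R^*R=Q^*Q$ for which no Redheffer map is a bijection onto the functions $\Theta$ of its contractive interpolants.

\textup{(c)} For every norm on $\BC^m$ there are $R,Q$ and a data set with $\sD_{T'}=\BC$ for which the coefficients $\Theta_0$ of the contractive interpolants form a set linearly equivalent to the closed unit ball of that norm. If the norm is not Euclidean, these interpolants are described neither by \eqref{red} nor by a Redheffer map.
\end{theorem}

We next compare with earlier work. For $R^*R\leq Q^*Q$, the Schur functions belonging to a given interpolant are determined in \cite{FtHK1,FtHK2}. Sufficient conditions for properness, and a criterion for strictly contractive parameters under further hypotheses, can be found in \cite{FtHK1,tH2}. Uniqueness of the interpolant is characterized in \cite{tH1}. Li and Timotin \cite{LT} use couplings and obtain a complete parameterization in a particular case, and Popescu \cite{Po} treats several noncommuting variables. All these papers keep the inequality or its multivariable analogue.

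Choice sequences and one step extensions come from the classical commutant lifting theory; see \cite{ACF,FF}. The proof of Theorem \ref{T1} adapts that method. The use of an auxiliary complete Pick kernel, here $1/(1-b(z)b(w)^*)$, is an idea of Shimorin \cite{Sh} for multipliers between reproducing kernel spaces. McCullough and Tsikalas \cite{MT}, from whom we borrow the word certificate, proved that Shimorin's condition is necessary for diagonal holomorphic kernels. The separation argument for Theorem \ref{T2} is of the kind used in \cite{AM,HKM}.

There are seven further sections. Sections \ref{S1} and \ref{S2} are preparatory. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Section \ref{S6} studies the parameter spaces and uniqueness, and Section \ref{S7} contains the examples that prove Theorem \ref{T4}.

Our notation is that of \cite{FtHK1}. Operators are bounded and act between complex Hilbert spaces. For a contraction $X$ we put $D_X=(I-X^*X)^{1/2}$, and $\sD_X$ is the closure of its range. The symbol $\Pi_\sN$ denotes the orthogonal projection, as a map onto $\sN$. The Schur class $\eS(\sU,\sY)$ consists of the analytic functions on the open unit disk $\BD$ whose values are contractions from $\sU$ to $\sY$. We write $k\succeq k'$ if $k-k'$ is a positive kernel. From now on identity factors in tensor products are omitted. We often use Douglas' lemma \cite{Do}: $YY^*\leq ZZ^*$ if and only if $Y=ZG$ for a contraction $G$, and $G$ is unique if its range is required to be orthogonal to $\ker Z$.

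\section{One step extensions}\label{S1}

This section isolates a single step of the recursion. Call a pair of operators $M:\sH\to\sF$ and $N:\sH\to\sG$ \emph{adapted} if
\[
\overline{MQ\sH_0}=\sF,\qquad NQ=0,\qquad \overline{N\sH}=\sG.
\]

\begin{lemma}\label{step}
Let $\{M,N\}$ be adapted, and let $Z:\sH_0\to\sY$. There is an operator $\Gamma:\sH\to\sY$ with
\begin{equation}\label{one}
\Gamma Q=Z,\qquad \Gamma^*\Gamma\leq M^*M+N^*N
\end{equation}
if and only if there is a contraction $\gamma:\sF\to\sY$ with $\gamma MQ=Z$. In that case
\[
X\mapsto\Gamma=\gamma M+D_{\gamma^*}XN
\]
is a bijection from the contractions $X:\sG\to\sD_{\gamma^*}$ onto the solutions of \eqref{one}. The operators $M_+=D_\gamma M-\gamma^*XN$ into $\sD_\gamma$ and $N_+=D_XN$ into $\sD_X$ form an adapted pair, and
\begin{equation}\label{energy}
M_+^*M_++N_+^*N_+=M^*M+N^*N-\Gamma^*\Gamma.
\end{equation}
\end{lemma}

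\bpr
The closed range of $\left[\begin{smallmatrix}M\\N\end{smallmatrix}\right]$ contains $\sF\oplus\{0\}$, hence also $\{0\}\oplus N\sH$, and so equals $\sF\oplus\sG$. Thus the inequality in \eqref{one} says that $\Gamma=\gamma M+\delta N$ for a unique row contraction $\bmat{\gamma&\delta}$. The equation in \eqref{one} becomes $\gamma MQ=Z$, which determines $\gamma$. The row is contractive exactly when $\gamma$ is a contraction and $\delta\delta^*\leq D_{\gamma^*}^2$. The latter means that $\delta=D_{\gamma^*}X$ for a unique contraction $X:\sG\to\sD_{\gamma^*}$.

The Julia operator
\[
\bmat{\gamma&D_{\gamma^*}\\ D_\gamma&-\gamma^*}:\sF\oplus\sD_{\gamma^*}\to\sY\oplus\sD_\gamma
\]
is unitary. So $M_+$ maps into $\sD_\gamma$ and $\Gamma^*\Gamma+M_+^*M_+=M^*M+N^*X^*XN$, which gives \eqref{energy}. Finally, $M_+Q=D_\gamma MQ$ has dense range in $\sD_\gamma$, we have $N_+Q=0$, and $N_+$ has dense range in $\sD_X$.
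\epr

\section{The Schur class of a row function}\label{S2}

Fix $b\in\eS(\sE,\BC)$ with $b(0)=0$, and put $p(z,w)=b(z)b(w)^*$. Then $\|b(\la)\|\leq|\la|$, and $1/(1-p)=\sum_np^n$ is a positive kernel. The next lemma is the Leech theorem for complete Pick kernels \cite{AM,BTV}. We recall its proof.

\begin{lemma}\label{leech}
Let $W(\la):\sW\to\sY$ and $H(\la):\sU\to\sY$ be given for $\la\in\BD$. Then $H=WZ$ for some $Z\in\eS_b(\sU,\sW)$ if and only if
\begin{equation}\label{leechker}
\frac{W(z)W(w)^*-H(z)H(w)^*}{1-p(z,w)}\succeq0.
\end{equation}
\end{lemma}

\bpr
Necessity is clear. Conversely, write the kernel as $G(z)G(w)^*$ with $G(z):\sX\to\sY$. The rows $\bmat{W&Gb}$ and $\bmat{H&G}$ generate the same kernel. Hence $\bmat{W&Gb}U=\bmat{H&G}$ for a constant contraction $U=[U_{ij}]$ from $\sU\oplus\sX$ to $\sW\oplus(\sE\otimes\sX)$. Put $\Xi=U_{12}(I-bU_{22})^{-1}$ and $Z=U_{11}+\Xi bU_{21}$. Then $G=W\Xi$ and $H=WZ$. Also $\bmat{I&\Xi b}U=\bmat{Z&\Xi}$, so that
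\[
I-Z(z)Z(w)^*\succeq(1-p(z,w))\,\Xi(z)\Xi(w)^*.
\]
Multiplication by $1/(1-p)$ shows that $Z\in\eS_b(\sU,\sW)$.
\epr

\begin{proposition}\label{omegaprob}
Let $\sF$ be a subspace of $\sU$, and let $\oo=\left[\begin{smallmatrix}\oo_1\\ \oo_2\end{smallmatrix}\right]$ be a contraction from $\sF$ to $\sW=(\sK_b\otimes\sY)\oplus(\sE\otimes\sU)$. For an analytic function $H(\la):\sU\to\sY$ on $\BD$ the following are equivalent:
\begin{itemize}
\item[(i)] $u\mapsto H(\cdot)u$ is a contraction from $\sU$ to $H^2(\sY)$, and
\begin{equation}\label{Heq}
H(\la)|\sF=g(\la)\oo_1+H(\la)b(\la)\oo_2,\qquad\la\in\BD;
\end{equation}
\item[(ii)] $H=gF_1(I-bF_2)^{-1}$ for some $F=\left[\begin{smallmatrix}F_1\\F_2\end{smallmatrix}\right]\in\eS_b(\sU,\sW)$ with $F(\la)|\sF=\oo$ for all $\la\in\BD$.
\end{itemize}
\end{proposition}

\bpr
Put $W=\bmat{g&Hb}$. Since $g(z)g(w)^*=(1-p(z,w))/(1-z\bar w)$, the kernel in \eqref{leechker} equals
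\[
\frac{I}{1-z\bar w}-H(z)H(w)^*.
\]
So \eqref{leechker} is equivalent to the contractivity in (i). Furthermore, \eqref{Heq} reads $H|\sF=W\oo$, and the formula in (ii) reads $H=WF$. Thus (ii) implies (i).

Assume (i), and put $\sG=\sU\ominus\sF$. Since $H|\sF=W\oo$, the kernel \eqref{leechker} is unchanged when $W$ and $H$ are replaced by $WD_{\oo^*}$ and $H|\sG$. Lemma \ref{leech} gives $Z\in\eS_b(\sG,\sW)$ with $H|\sG=WD_{\oo^*}Z$. The function $F=\oo\Pi_\sF+D_{\oo^*}Z\Pi_\sG$ satisfies $H=WF$ and
\[
I-F(z)F(w)^*=D_{\oo^*}\big(I-Z(z)Z(w)^*\big)D_{\oo^*}.
\]
This proves (ii).
\epr

\section{Proof of the first main theorem}\label{S3}

Call $(\Theta_0,\ldots,\Theta_{n-1})$ a \emph{partial solution} of length $n$ if $\Theta_kQ=\Theta_{k-1}R$ for $0\leq k<n$ and the column $A_n$ with entries $A,\Theta_0,\ldots,\Theta_{n-1}$ is a contraction. Comparing coefficients in \eqref{eq}, we see that \eqref{B} is a contractive interpolant exactly when all initial segments of its coefficient sequence are partial solutions.

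\medskip\noindent\textbf{Proof of Theorem \ref{T1}. Part 1.}
The pair $\{M_0,N_0\}$ is adapted, and $M_0^*M_0+N_0^*N_0=D_A^2$. Apply Lemma \ref{step} repeatedly, with $Z=\Theta_{n-1}R$. By induction, \eqref{rec} gives a bijection between the tuples $(X_0,\ldots,X_{n-1})$ produced by the recursion and the partial solutions of length $n$. At each stage $\{M_n,N_n\}$ is adapted, and
\begin{equation}\label{defect}
M_n^*M_n+N_n^*N_n=D_{A_n}^2.
\end{equation}
These bijections are compatible with truncation. The first two assertions follow.

\smallskip\noindent\textbf{Part 2.}
Assume (i), and let $A$ be as in (ii). The map $ARu\mapsto AQu$ extends to a contraction $T'$, so $\{A,T'\}$ is a data set. If $B$ is a contractive interpolant, then
\[
\|ARh\|\leq\|BRh\|=\|VBRh\|=\|BQh\|\leq\|Qh\|.
\]
Thus (ii) holds.

Assume (ii), and consider a partial solution of length $n\geq0$. We have $\|AQh\|^2=\|ARh\|^2-\|\Theta_{-1}Rh\|^2$ and $\Theta_kQ=\Theta_{k-1}R$. Summation gives
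\begin{equation}\label{tel}
\|\Theta_{n-1}Rh\|^2=\|A_nRh\|^2-\|A_nQh\|^2,\qquad h\in\sH_0.
\end{equation}
In particular, (ii) applies to $A_n$. Using \eqref{defect} and $N_nQ=0$ we obtain
\[
\|\Theta_{n-1}Rh\|^2\leq\|Qh\|^2-\|A_nQh\|^2=\|M_nQh\|^2.
\]
So \eqref{gamma} defines a contraction, which proves (iii). Finally, under (iii) the zero sequence is a choice sequence, and Part 1 gives (i).
\epr

\section{Certificates and the second main theorem}\label{S4}

If \eqref{cert} holds and $A$ is any operator defined on $\sH$, then applying $A$ to both sides gives
\begin{equation}\label{basic}
\|ARh\|^2+\|ARLh\|^2\leq\|AKh\|^2+\|AQLh\|^2,\qquad h\in\sN,
\end{equation}
because $C$ is a contraction. Below, $xx^*$ denotes the operator $y\mapsto\langle y,x\rangle x$.

\medskip\noindent\textbf{Proof of Theorem \ref{T2}. Part 1.}
Suppose the line through $h$ carries $\ep$-certificates for all $\ep>0$, and let $A$ be as in Theorem \ref{T1}(ii). Then $\|AQLh\|\leq\|ARLh\|$, and \eqref{basic} yields $\|ARh\|^2\leq\|Kh\|^2\leq\|Qh\|^2+\ep\|h\|^2$. Hence certificates on all lines imply the lifting property.

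Conversely, assume the lifting property and fix $h\neq0$. For a selfadjoint finite rank operator $\rho$ on $\sH$ put
\[
q(\rho)=\inf\{\tr\sigma\mid\rho+R\tau R^*\leq\sigma+Q\tau Q^*\},
\]
where $\sigma$ on $\sH$ and $\tau$ on $\sH_0$ are positive and of finite rank. Then $q$ is sublinear, and $0\leq q(\rho)\leq\tr\rho_+$, where $\rho_+$ is the positive part of $\rho$. By the Hahn-Banach theorem there is a real linear functional $\ell\leq q$ which agrees with $q$ at $\rho_0=(Rh)(Rh)^*$.

Since $q(-xx^*)=0$ and $q(xx^*)\leq\|x\|^2$, we have $0\leq\ell(xx^*)\leq\|x\|^2$. The complex linear extension of $\ell$ therefore defines a positive contractive form, and $\ell(xx^*)=\|Ax\|^2$ for a contraction $A$ on $\sH$. Taking $\sigma=0$ and $\tau=uu^*$ shows that $q$ vanishes at $(Qu)(Qu)^*-(Ru)(Ru)^*$. Hence $\|AQu\|\leq\|ARu\|$ for all $u\in\sH_0$. Theorem \ref{T1} now gives $q(\rho_0)=\|ARh\|^2\leq\|Qh\|^2$.

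Given $\ep>0$, we can thus find $x_1,\ldots,x_m\in\sH$ and $u_1,\ldots,u_r\in\sH_0$ with $\sum_i\|x_i\|^2\leq\|Qh\|^2+\ep\|h\|^2$ and
\[
(Rh)(Rh)^*+\sum_j(Ru_j)(Ru_j)^*\leq\sum_ix_ix_i^*+\sum_j(Qu_j)(Qu_j)^*.
\]
By Douglas' lemma, the column $(Rh,Ru_1,\ldots,Ru_r)$ is obtained from the column $(x_1,\ldots,x_m,Qu_1,\ldots,Qu_r)$ by a contractive scalar matrix $C$. With $Kh=(x_i)$ and $Lh=(u_j)$ this is an $\ep$-certificate.

\smallskip\noindent\textbf{Part 2.}
An $\ep$-certificate on the span of $h_1,\ldots,h_n$ gives one for $\{R\otimes I_n,Q\otimes I_n\}$ on the line through $(h_1,\ldots,h_n)$. By Part 1, certificates on all finite dimensional subspaces imply the complete lifting property.

Conversely, assume this property, and fix $\ep>0$ and a finite dimensional $\sN\neq\{0\}$. Let $\mathcal C$ be the set of selfadjoint operators on $\sN$ that dominate $K^*K$ for some triple $\{C,K,L\}$ satisfying \eqref{cert}. It is nonempty, since $K=R|\sN$ is allowed. It is also convex. Indeed, given two triples and $0<t<1$, take
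\[
K=\bmat{\sqrt t\,K_1\\ \sqrt{1-t}\,K_2},\qquad L=\bmat{\sqrt t\,L_1\\ \sqrt{1-t}\,L_2},
\]
and let $C$ be $C_1\oplus C_2$, followed by the map that combines the two scalar coordinates with coefficients $\sqrt t$ and $\sqrt{1-t}$. Then \eqref{cert} holds, and $K^*K=tK_1^*K_1+(1-t)K_2^*K_2$.

Put $Y=(Q|\sN)^*(Q|\sN)$. We must show that $Y+\ep I\in\mathcal C$. If not, separation gives a nonzero selfadjoint $\rho$ on $\sN$ with $\tr\rho Y'\geq\tr\rho(Y+\ep I)$ for all $Y'\in\mathcal C$. As $\mathcal C$ is stable under adding positive operators, $\rho\geq0$, and we may take $\tr\rho=1$. Choose $\eta>0$ with $\eta\tr Y\leq\ep/2$, and write $\rho+\eta I=\sum_{j=1}^nh_jh_j^*$ for a basis $h_1,\ldots,h_n$ of $\sN$. Every triple satisfying \eqref{cert} then obeys
\begin{equation}\label{sep}
\sum_j\|Kh_j\|^2\geq\tr\rho Y+\ep\geq\sum_j\|Qh_j\|^2+\ep/2.
\end{equation}
Now apply Part 1 to the $n$-th ampliation and the vector $(h_1,\ldots,h_n)$. This gives one matrix $C$ and vectors $Kh_j$, $Lh_j$ satisfying \eqref{cert} for each $j$, with $\sum_j\|Kh_j\|^2<\sum_j\|Qh_j\|^2+\ep/2$. Extending $K$ and $L$ linearly contradicts \eqref{sep}.
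\epr

\section{Proof of the third main theorem}\label{S5}

We first attach a transfer function to a certificate.

\begin{lemma}\label{transfer}
Let $\{C,K,L\}$ be an $\ep$-certificate on $\sN$, write $C=[C_{ij}]_{i,j=1}^2$, and put
\[
\psi(\la)=C_{12}(I-\la C_{22})^{-1},\quad \phi(\la)=C_{11}+\la\psi(\la)C_{21},\quad b(\la)=\la\phi(\la).
\]
Then $b\in\eS(\sE,\BC)$, and for $h\in\sN$
\begin{equation}\label{pencil}
Qh-b(\la)Kh=(Q-\la R)\big(h+\la\psi(\la)Lh\big).
\end{equation}
For any data set, the function $(Ph)(\la)=D_{T'}AR(h+\la\psi(\la)Lh)$ belongs to $\sK_b\otimes\sD_{T'}$, and
\begin{equation}\label{contr}
\|Ph\|^2+\|D_AKh\|^2\leq\|D_AQh\|^2+\ep\|h\|^2.
\end{equation}
\end{lemma}

\bpr
We have $\bmat{1&\la\psi}C=\bmat{\phi&\psi}$. Applying the row $\bmat{1&\la\psi}$ to \eqref{cert} gives $Rh-\phi Kh=(Q-\la R)\psi Lh$, and \eqref{pencil} follows. Since $C$ is a contraction, the same row identity gives
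\[
1-\phi(z)\phi(w)^*\succeq(1-z\bar w)\psi(z)\psi(w)^*.
\]
Hence $\phi$ and $b$ are Schur functions, and
\[
\frac{1-b(z)b(w)^*}{1-z\bar w}=1+z\bar w\,\frac{1-\phi(z)\phi(w)^*}{1-z\bar w}\succeq1+z\bar w\,\psi(z)\psi(w)^*.
\]
So $\xi\mapsto\bmat{1&\la\psi(\la)}\xi$ is a contraction from $\BC\oplus\sX$ into $\sK_b$. By $T'AR=AQ$ and \eqref{basic},
\begin{align*}
\|Ph\|^2&\leq\|D_{T'}ARh\|^2+\|D_{T'}ARLh\|^2\\
&=\|ARh\|^2-\|AQh\|^2+\|ARLh\|^2-\|AQLh\|^2\\
&\leq\|AKh\|^2-\|AQh\|^2.
\end{align*}
Add $\|D_AKh\|^2$ and use \eqref{certnorm} to obtain \eqref{contr}.
\epr

\noindent\textbf{Proof of Theorem \ref{T3}. Part 1.}
We construct $b$ and $K$, and for each data set an operator $P$, such that:
\begin{itemize}
\item[(a)] \eqref{contr} holds on $\sH_0$ with $\ep=0$;
\item[(b)] the range of $Q-b(\la)K$ lies in the closed range of $Q-\la R$;
\item[(c)] every analytic solution $\Theta$ of \eqref{eq} satisfies
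\begin{equation}\label{neweq}
\Theta(\la)\big(Q-b(\la)K\big)=g(\la)P,\qquad\la\in\BD.
\end{equation}
\end{itemize}
If there is a $0$-certificate on $\sH_0$, this is Lemma \ref{transfer}.

In general, direct the pairs $i=(\sN,\ep)$, with $\dim\sN<\infty$ and $0<\ep\leq1$, by increasing $\sN$ and decreasing $\ep$. Limits will be taken along a fixed ultrafilter containing all tails. Theorem \ref{T2} provides a certificate for each $i$. Let $b_i$, $K_i$, $P_i$ be the associated objects of Lemma \ref{transfer}.

The limit $p(z,w)=\lim b_i(z)b_i(w)^*$ is a positive kernel, and by Montel's theorem it is analytic in $(z,\bar w)$. Let $\sE$ be its reproducing kernel space, and let $b(\la)$ be evaluation at $\la$. Then $b(z)b(w)^*=p(z,w)$, so $b\in\eS(\sE,\BC)$ and $b(0)=0$. The kernels of the spaces $\sK_{b_i}$ converge pointwise to the kernel of $\sK_b$.

Recall that a $\sY$-valued function $f$ lies in the ball of radius $c$ of the space with kernel $kI_\sY$ if and only if
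\begin{equation}\label{member}
\Big|\sum_j\langle f(z_j),y_j\rangle\Big|^2\leq c^2\sum_{j,l}k(z_j,z_l)\langle y_l,y_j\rangle
\end{equation}
for all finite families $z_j\in\BD$, $y_j\in\sY$. This inequality survives pointwise limits of $k$ together with pointwise weak limits of $f$. For $h\in\sH_0$ define, as weak limits,
\[
(Kh)(\la)=\lim b_i(\la)K_ih,\qquad (Ph)(\la)=\lim(P_ih)(\la).
\]
These depend linearly on $h$. By \eqref{member}, we have $Kh\in\sE\otimes\sH$ and $Ph\in\sK_b\otimes\sD_{T'}$, with
\[
\|Kh\|\leq\|Qh\|,\qquad\|D_AKh\|\leq\lim\|D_AK_ih\|,\qquad\|Ph\|\leq\lim\|P_ih\|.
\]
Thus (a) follows from \eqref{contr}, and (b) from \eqref{pencil}. If $\Theta$ solves \eqref{eq}, then \eqref{pencil} gives $\Theta(\la)(Qh-b_i(\la)K_ih)=(P_ih)(\la)$, and (c) follows in the limit.

\smallskip\noindent\textbf{Part 2.}
We show that, conversely, each analytic solution of \eqref{neweq} solves \eqref{eq}. By the lifting property \eqref{eq} has a solution, and by (c) this also solves \eqref{neweq}. It therefore suffices to prove that $\Delta(Q-bK)=0$ implies $\Delta(Q-\la R)=0$, for analytic $\Delta$.

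Put $\Pi=\Pi_{\ker Q^*}$. The pair $\{\Pi,0\}$ is a data set. Let $\Theta^\circ$ belong to one of its contractive interpolants, and put $\Lambda=\Pi+\la\Theta^\circ$. Then $\Lambda(0)=\Pi$ and $\Lambda(Q-\la R)=0$. By (b), also $\Lambda(Q-bK)=0$.

Now suppose $\Delta(Q-bK)=0$. Then $\Delta(0)Q=0$, so $\Delta(0)=\Delta(0)\Pi^*\Pi$. Hence $\Delta_1=\la^{-1}(\Delta-\Delta(0)\Pi^*\Lambda)$ is analytic, and
\[
\Delta_1(Q-bK)=0,\qquad\Delta(Q-\la R)=\la\Delta_1(Q-\la R).
\]
Repeating this, we find that $\Delta(Q-\la R)$ vanishes to infinite order at $0$. So it is zero.

\smallskip\noindent\textbf{Part 3.}
By (a), formula \eqref{omega} defines a contraction $\oo$. The operator \eqref{B} is a contraction exactly when $\Theta=HD_A$, where $H$ induces a contraction from $\sD_A$ to $H^2(\sD_{T'})$. By Parts 1 and 2, equation \eqref{eq} is equivalent to \eqref{neweq}. In terms of $H$ the latter is \eqref{Heq} with $\sF=\sF_0$. Proposition \ref{omegaprob} completes the proof.
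\epr

\section{Parameter spaces and uniqueness of solutions}\label{S6}

In this section $\{R,Q\}$ has the lifting property, and a data set is fixed. Let $B_\circ$ be the interpolant of the zero choice sequence, and let $\sY_n$ be the space $\sD_{\gamma_n^*}$ for that sequence. We first show that a dense set of solutions is parameterized by a product of fixed operator balls.

\begin{proposition}\label{strict}
Every sequence of operators $X_n:\sG_0\to\sY_n$ with $\|X_n\|<1$ for each $n$ is a choice sequence. The corresponding interpolants are norm dense in the set of all contractive interpolants.
\end{proposition}

\bpr
We may assume $\sG_0\neq\{0\}$. Let $\sP_n$ be the convex set of partial solutions of length $n$. For $a\in\sP_n$ let $\sP(a)$ be the set of $c$ with $(a,c)\in\sP_{n+1}$. By Lemma \ref{step}, it is the image of an operator ball under an injective affine map. Call $a$ \emph{internal} if for each $a'\in\sP_n$ there are $a''\in\sP_n$ and $0<t<1$ with $a=ta'+(1-t)a''$. We claim that $a$ is internal if and only if $\|X_k\|<1$ for all $k<n$. This is trivial for $n=0$, and we proceed by induction.

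Let $(a,c)$ be internal. Then $a$ is internal, because every element of $\sP_n$ can be extended. Testing $(a,c)$ against the extension of $a$ with parameter $0$ shows that $X_n$ is $1-t$ times a contraction.

Conversely, let $a$ be internal, let $\|X_n\|<1$, and take $(a',c')\in\sP_{n+1}$. Write $a=ta'+(1-t)a''$ and pick $c''\in\sP(a'')$. Then $c_1=tc'+(1-t)c''$ lies in $\sP(a)$. Since $\|X_n\|<1$, we have $c=sc_1+(1-s)c_2$ with $c_2\in\sP(a)$ and $0<s<1$. Thus $(a',c')$ occurs with weight $st$ in a convex representation of $(a,c)$. The claim is proved.

For internal $a$ we have $\sG_n=\sG_0\neq\{0\}$. Hence $\sD_{\gamma_n^*}$ is the closed span of the ranges of all differences of elements of $\sP(a)$. If $a'$ is also internal, the inclusion $t\sP(a')+(1-t)c''\subset\sP(a)$ and its counterpart with $a,a'$ interchanged show that the two spans agree. So $\sD_{\gamma_n^*}=\sY_n$, which proves the first assertion.

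Finally, for a contractive interpolant $B$ and $0<t<1$, all truncations of $(1-t)B+tB_\circ$ are internal. Let $t\to0$.
\epr

\begin{corollary}\label{cor}
\textup{(i)} There is exactly one contractive interpolant if and only if $\sG_0=\{0\}$ or $\sY_n=\{0\}$ for all $n$.

\textup{(ii)} If $B$ has choice sequence $\{X_n\}$, then
\[
\inf_{u\in\sH_0}\|D_B(h-Qu)\|=\lim_{n\to\infty}\|D_{X_n}\cdots D_{X_0}N_0h\|,\qquad h\in\sH.
\]
In particular, $B_\circ$ is the only interpolant that maximizes the left side for all $h$.

\textup{(iii)} If $R^*R\leq c^2Q^*Q$ with $0\leq c<1$, then $\sD_{\gamma_n^*}=\sD_{T'}$ for all choices. The contractive interpolants then correspond one to one to the contractions from $\sG_0$ to $H^2(\sD_{T'})$.
\end{corollary}

\bpr
The condition in (i) says that no nonzero parameter is available at any step along the zero sequence. For (ii), formula \eqref{defect} and adaptedness give $\inf_u\|D_{A_n}(h-Qu)\|=\|N_nh\|$. Since $D_{A_n}^2$ decreases strongly to $D_B^2$, the identity follows by taking the infimum over $n$. The limit equals $\|N_0h\|$ for all $h$ exactly when every $X_n$ is zero.

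In case (iii), formula \eqref{tel} gives $\|\Theta_{n-1}Rh\|^2\leq c^2\|Qh\|^2-\|A_nQh\|^2\leq c^2\|M_nQh\|^2$. So $\|\gamma_n\|\leq c$. The choice sequences are therefore the same as for the problem with $\sH=\sG_0$, $\sH_0=\{0\}$, $A=0$, and the zero operator on $\sD_{T'}$ in place of $T'$. Apply Theorem \ref{T1} to both problems.
\epr

Item (i) is a counterpart, for the larger class of pairs, of the criterion in \cite{tH1}. By (ii), the space $\sD_B\ominus\overline{D_BQ\sH_0}$ in Theorem 0.2 of \cite{FtHK1} is zero exactly when $D_{X_n}\cdots D_{X_0}\to0$ strongly.

\section{Examples and obstructions}\label{S7}

Let $1\leq d\leq\infty$, $k_0=1$ and $k_n>0$. Let $\sH$ be the space of series $f=\sum_{n\leq d}f_nz^n$ with $\|f\|^2=\sum_n|f_n|^2/k_n<\infty$. Let $\sH_0=\{f\in\sH\mid zf\in\sH\}$ with the graph norm, and put $Rf=f$ and $Qf=zf$. Here $R^*R\leq Q^*Q$ means that $k_n$ is nonincreasing.

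The hypothesis of the next proposition is the coefficient form of Shimorin's condition for this space and $H^2$; compare \cite{Sh,MT}. It allows $k_n$ to oscillate.

\begin{proposition}\label{weights}
Suppose $c_j\geq0$, $\sum_{j\geq1}c_j\leq1$, and $k_n\leq\kappa_n:=\sum_{j=1}^nc_jk_{n-j}$ for $1\leq n\leq d$. Then $\{R,Q\}$ has the complete lifting property.
\end{proposition}

\bpr
Let $\{A,T'\}$ be a data set over an ampliation, and let $f$ be a vector valued polynomial of degree less than $d$. Write $zf=\sum_ny_nz^n$, and put
\[
s_j=\sqrt{c_j}\sum_{n\geq j}k_{n-j}\kappa_n^{-1}y_nz^{n-j}.
\]
Then $f=\sum_j\sqrt{c_j}\,z^{j-1}s_j$ and $\sum_j\|s_j\|^2=\sum_n\|y_n\|^2/\kappa_n\leq\|zf\|^2$. Therefore $Af=\sum_j\sqrt{c_j}\,(T')^{j-1}As_j$ has norm at most $\|zf\|$. Polynomials are dense in $\sH_0$, so condition (ii) of Theorem \ref{T1} holds.
\epr

\begin{proposition}\label{three}
Let $d=2$. Then
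\begin{itemize}
\item[(i)] $R^*R\leq Q^*Q$ if and only if $k_2\leq k_1\leq1$;
\item[(ii)] the complete lifting property holds if and only if $k_1\leq1$ and $k_2\leq1-k_1+k_1^2$;
\item[(iii)] the lifting property holds if and only if $k_1\leq1$ and $k_2\leq1$.
\end{itemize}
If $1-k_1+k_1^2<k_2\leq1$, then for $A=0$ and $T'=0$ on $\BC$ the contractive interpolants are not given by \eqref{red}, for any $b$ and any contraction $\oo$ on $\sF_0$.
\end{proposition}

\bpr
Item (i) was noted above. For the necessity in (iii), use Theorem \ref{T1}(ii) with $Af=f_0$ and $h=1$ to get $k_1\leq1$. Then use it with $Af=(f_0,f_1)$ and $h=z$ to get $k_2\leq1$.

Conversely, let $k_1,k_2\leq1$, let $\{A,T'\}$ be a data set, and let $f=f_0+f_1z$. If $|f_1|\leq|f_0|$, then
\[
\|Af\|^2\leq|f_0|^2+|f_1|^2/k_1\leq|f_0|^2/k_1+|f_1|^2\leq\|zf\|^2.
\]
Otherwise put $f^\sharp=\bar f_1+\bar f_0z$ and $a=A1$. Since $Az=T'a$,
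\[
\|Af^\sharp\|^2-\|Af\|^2=(|f_1|^2-|f_0|^2)(\|a\|^2-\|T'a\|^2)\geq0.
\]
So $\|Af\|^2\leq\|f^\sharp\|^2=|f_1|^2+|f_0|^2/k_1\leq\|zf\|^2$. This proves (iii).

Sufficiency in (ii) is Proposition \ref{weights} with $c_1=k_1$ and $c_2=1-k_1$. In view of (iii) and Theorem \ref{T3}, the remaining assertions follow from this claim: if $k_1,k_2\leq1$ and \eqref{red} describes the interpolants for the zero data, then $k_2\leq1-k_1+k_1^2$.

Both $\Theta=0$ and $\Theta(\la)f=f(\la)$ give contractive interpolants, so both satisfy \eqref{Heq}. The first yields $g\oo_1=0$. The second then yields
\[
\la f(\la)=b(\la)\,\big(\oo_2(zf)\big)(\la),\qquad f\in\sH_0.
\]
Write $b(\la)=\sum_{j\geq1}b_j\la^j$, so that $\sum_j\|b_j\|^2\leq1$. Write $\oo_2z=\sum_js_jz^j$ and $\oo_2z^2=\sum_jt_jz^j$ with $s_j,t_j\in\sE$. Contractivity of $\oo_2$ gives $\|s_0\|^2\leq1/k_1$ and $\|t_0\|^2+\|t_1\|^2/k_1\leq1/k_2$. Comparing coefficients, $b_1s_0=1$ and $b_2t_0+b_1t_1=1$. By the Cauchy-Schwarz inequality, $\|b_1\|^2\geq k_1$ and
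\[
k_2\leq\|b_2\|^2+k_1\|b_1\|^2\leq1-(1-k_1)\|b_1\|^2\leq1-k_1+k_1^2.
\]
This proves the claim.
\epr

The new pairs cannot be reduced to the old ones by a single weight. Indeed, let $e_\mu$ be the normalized reproducing kernel of $\sH$ at $\mu\in\BD$. Then $A=\langle\cdot,e_\mu\rangle$ and $T'=\mu$ form a data set. An operator $W\leq I$ that dominates $A^*A$ for all these data sets fixes every $e_\mu$, and so $W=I$.

\medskip\noindent\textbf{Proof of Theorem \ref{T4}. Part (a).}
Apply Proposition \ref{three} with $k_1=1/2$, first with $k_2=3/4$ and then with $k_2=1$.

\smallskip\noindent\textbf{Part (b).}
Let all three spaces be $\BC$, and let $A,T',R,Q$ be zero. The functions $\Theta$ form the closed unit ball of $H^2$. Suppose \eqref{redmap} is a bijection $\mathfrak R$ from $\eS(\sU,\sW)$ onto this ball. Then neither $\Psi_{12}$ nor $\Psi_{21}$ vanishes identically. For unit vectors $u\in\sU$ and $w\in\sW$, Cauchy's formula gives, pointwise on $\BD$,
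\[
(\Psi_{21}w)(u^*\Psi_{12})=\frac1{2\pi}\int_0^{2\pi}\mathfrak R(e^{it}wu^*)e^{-it}\,dt.
\]
Hence this product belongs to $H^2$.

Suppose $\sW$ contains orthonormal vectors $w_1,w_2$. Choose $u$ with $u^*\Psi_{12}\not\equiv0$, and put $f_j=(\Psi_{21}w_j)(u^*\Psi_{12})$. Functions in $H^2$ are quotients of bounded functions. So there are $v_1,v_2\in H^\infty$, of small norm and not both zero, with $f_1v_1+f_2v_2=0$. The nonzero Schur function $Z=(v_1w_1+v_2w_2)u^*$ satisfies $\Psi_{21}Z=0$. Thus $\mathfrak R(Z)=\mathfrak R(0)$, a contradiction. If $\dim\sU\geq2$, the same construction gives $Z\neq0$ with $Z\Psi_{12}=0$. This is equally impossible, because $Z(I-\Psi_{11}Z)^{-1}=(I-Z\Psi_{11})^{-1}Z$. So $\sU$ and $\sW$ are one dimensional.

For $\mu\in\BD$ we now have $\mathfrak R(Z)(\mu)=m_\mu(Z(\mu))$, where $m_\mu$ is linear fractional with no pole in $\overline\BD$. By surjectivity, $m_\mu$ maps $\overline\BD$ onto the disk $|\zeta|\leq(1-|\mu|^2)^{-1/2}$, and hence sends $1$ to its boundary. Thus $f=\mathfrak R(1)$ satisfies $|f(\mu)|=(1-|\mu|^2)^{-1/2}$ for all $\mu$. But $|f(0)|=1$ and $\|f\|\leq1$ force $f$ to be constant, a contradiction.

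\smallskip\noindent\textbf{Part (c).}
Regard the given unit ball $\Omega$ as a set of rows $v$. Choose countably many columns $x$ such that $\Omega$ is defined by the inequalities $|vx|\leq1$, and choose $\delta>0$ with $\delta vv^*\leq1$ on $\Omega$. Enumerate the matrices $(txx^*+(1-t)\delta I)^{-1}$, for rational $t\in(0,1)$, as $W_0,W_1,\ldots$. Then
\[
\Omega=\bigcap_j\{v\mid vW_j^{-1}v^*\leq1\}=\bigcap_j\{v\mid v^*v\leq W_j\}.
\]
Let $\sH$ and $\sH_0$ be the completions of the $\BC^m$-valued polynomials $\sum_jx_jz^j$ for the squared norms $\sum_j\langle W_jx_j,x_j\rangle$ and $\sum_j\langle(W_j+W_{j+1})x_j,x_j\rangle$, respectively. Let $R$ be the inclusion and $Q$ multiplication by $z$. Take $A=0$ and $T'=0$ on $\BC$.

Equation \eqref{eq} says that $\Theta(\la)(z^jx)=\la^j\Theta(\la)x$. So $\Theta_0$ has the form $f\mapsto vf(0)$ for a row $v$. Contractivity on the vectors $z^jx$ gives $v^*v\leq W_j$ for all $j$, that is, $v\in\Omega$. Conversely, for $v\in\Omega$ the formula $\Theta(\la)f=vf(\la)$, initially on polynomials, defines a contractive interpolant. Thus the set of coefficients $\Theta_0$ is linearly equivalent to $\Omega$.

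In \eqref{red} and in \eqref{redmap}, the value at $0$ ranges over a set of the form $\{c+lXr\mid\|X\|\leq1\}$ with fixed operators $c,l,r$. When $\sD_{T'}=\BC$, the operator $l$ is a functional, so this set is an affine image of a Hilbert space ball. It can be linearly equivalent to $\Omega$ only if the norm is Euclidean.
\epr

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J.E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{ACF} Gr. Arsene, Z. Ceau\c sescu and C. Foias, On intertwining dilations. VIII, \emph{J. Operator Theory} 4 (1980), 55--91.

\bibitem{BTV} J.A. Ball, T.T. Trent and V. Vinnikov, Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces, \emph{Oper. Theory Adv. Appl.} 122 (2001), 89--138.

\bibitem{BFF} A. Biswas, C. Foias and A.E. Frazho, Weighted commutant lifting, \emph{Acta Sci. Math. (Szeged)} 65 (1999), 657--686.

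\bibitem{Do} R.G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, \emph{Proc. Amer. Math. Soc.} 17 (1966), 413--415.

\bibitem{FF} C. Foias and A.E. Frazho, \emph{The Commutant Lifting Approach to Interpolation Problems}, Birkh\"auser, 1990.

\bibitem{FFK} C. Foias, A.E. Frazho and M.A. Kaashoek, Relaxation of metric constrained interpolation and a new lifting theorem, \emph{Integral Equations Operator Theory} 42 (2002), 253--310.

\bibitem{FtHK1} A.E. Frazho, S. ter Horst and M.A. Kaashoek, Coupling and relaxed commutant lifting, \emph{Integral Equations Operator Theory} 54 (2006), 33--67; arXiv:1302.0652.

\bibitem{FtHK2} A.E. Frazho, S. ter Horst and M.A. Kaashoek, All solutions to the relaxed commutant lifting problem, \emph{Acta Sci. Math. (Szeged)} 72 (2006), 299--318.

\bibitem{FtHK3} A.E. Frazho, S. ter Horst and M.A. Kaashoek, Relaxed commutant lifting: an equivalent version and a new application, arXiv:math/0702835.

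\bibitem{HKM} J.W. Helton, I. Klep and S. McCullough, The convex Positivstellensatz in a free algebra, \emph{Adv. Math.} 231 (2012), 516--534.

\bibitem{tH1} S. ter Horst, Relaxed commutant lifting: existence of a unique solution, arXiv:0808.2479.

\bibitem{tH2} S. ter Horst, Redheffer representations and relaxed commutant lifting, \emph{Complex Anal. Oper. Theory} 5 (2011), 1051--1072.

\bibitem{LT} W.S. Li and D. Timotin, The relaxed intertwining lifting in the coupling approach, \emph{Integral Equations Operator Theory} 54 (2006), 97--111.

\bibitem{MT} S. McCullough and G. Tsikalas, The complete Pick property for pairs of kernels and Shimorin's factorization, arXiv:2405.16319.

\bibitem{Po} G. Popescu, Free pluriharmonic majorants and commutant lifting, \emph{J. Funct. Anal.} 255 (2008), 891--939.

\bibitem{Sh} S. Shimorin, Commutant lifting and factorization of reproducing kernels, \emph{J. Funct. Anal.} 224 (2005), 134--159.

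\bibitem{SNF} B. Sz.-Nagy and C. Foias, Dilatation des commutants d'op\'erateurs, \emph{C. R. Acad. Sci. Paris S\'er. A} 266 (1968), 493--495.

\bibitem{TV} S. Treil and A. Volberg, A fixed point approach to Nehari's problem and its applications, \emph{Oper. Theory Adv. Appl.} 71 (1994), 165--186.

\end{thebibliography}

\end{document}
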